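\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}

\title{Singular critical lattices in simultaneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq2$ we prove that the star body $|x|\max_i|y_i|^n\leq1$ in $\R^{n+1}$, whose determinant gives the best constant in simultaneous Diophantine approximation, has a critical lattice with no point on its boundary. The body is therefore boundedly irreducible, which decides Mahler's reducibility problem of 1946 in this case. The same holds for all $\ell^p$ norms except the Euclidean norm of the plane, and for all semialgebraic norms when $n\geq3$. It follows that Borel's theorem on three consecutive convergents has no analogue for these norms.
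\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a norm $\|\cdot\|$ on $\R^n$. Let $C$ be the infimum of the numbers $c$ such that, for all real linear forms $L_0,\dots,L_n$ in $n+1$ variables with determinant $\pm1$, the inequality
$$|L_0(v)|\cdot\|(L_1(v),\dots,L_n(v))\|^n\leq c$$
has a solution $v\in\Z^{n+1}\setminus\{0\}$.
\begin{itemize}
\item Is the inequality still always solvable when $c=C$?
\item If so, is there always a solution for which the numbers $|L_i(v)|$ are bounded in terms of the norm alone?
\end{itemize}
Both questions belong to Mahler's theory of star bodies (\cite{MahlerI}, \cite{MahlerII}; see \cite{Evertse} for a survey). A lattice is \emph{admissible} for a star body $S$ if none of its non-zero points is interior to $S$. The infimum of the covolumes of admissible lattices is the \emph{determinant} $\Delta(S)$, and an admissible lattice of covolume $\Delta(S)$ is \emph{critical}. A critical lattice is \emph{singular} if it has no point on the boundary of $S$. The body is \emph{boundedly reducible} if it contains a bounded star body with the same determinant, and \emph{boundedly irreducible} otherwise. For the body
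\begin{equation}\label{body}
K=\{(x,y)\in\R\times\R^n:\ |x|\,\|y\|^n\leq1\}
\end{equation}
we have $C=1/\Delta(K)$. The first question asks whether $K$ is free of singular critical lattices, and the second whether $K$ is boundedly reducible.

The interest of $K$ comes from rational approximation. Write $\langle\xi\rangle$ for the distance from $\xi\in\R^n$ to $\Z^n$ in the given norm.

\begin{thm}[Davenport \cite{Davenport55}; see \cite{Kleinbock} for arbitrary norms]
The constant $C$ is the best constant in simultaneous approximation:
$$C=\sup_{\xi\in\R^n}\ \liminf_{q\to\infty}\ q\langle q\xi\rangle^n.$$
\end{thm}

A bounded star body has no singular critical lattices. Mahler showed that an unbounded one may have them, and may be boundedly irreducible. He also proved that an \emph{automorphic} body, one such as $K$ whose points can all be moved into a bounded set by its linear symmetries, has at least one critical lattice that meets the boundary. This left the problem of deciding which automorphic bodies are boundedly reducible. Cassels \cite{Cassels48} showed, by an example constructed for the purpose, that not all of them are. For the classical bodies arising from norm forms the answer is positive:

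\begin{thm}\label{classical}
The following star bodies are boundedly reducible:
\begin{itemize}
\item (Mahler \cite{MahlerII}) $|xy|\leq1$ in $\R^2$ and $|xyz|\leq1$ in $\R^3$;
\item (Davenport and Rogers \cite{DR}) $|x|(y^2+z^2)\leq1$ in $\R^3$.
\end{itemize}
\end{thm}

Thus both questions have a positive answer for $n=1$, where $C=1/\sqrt5$, and for the Euclidean plane, where $C=2/\sqrt{23}$ \cite{DM}. These results rest on an explicit knowledge of the critical lattices. Such knowledge is missing for the maximum norm, where the constant, usually written $C_n$, is unknown for every $n\geq2$ (see \cite{Kleinbock} for the present state of the problem). As far as we know, neither question has been answered for the maximum norm in any dimension $n\geq2$. We recall a negative answer for $n=2$ being suggested in the classical literature, for which we refer to \cite{CasselsBook} and \cite{GL}, and we do not claim that guess as ours.

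We answer both questions without determining $C_n$.

\begin{thm}\label{max}
For every $n\geq2$ there are real linear forms $L_0,\dots,L_n$ of determinant $1$ such that
$$|L_0(v)|\max_{1\leq i\leq n}|L_i(v)|^n>C_n\qquad\text{for all }v\in\Z^{n+1}\setminus\{0\}.$$
In particular, the body $|x|\max_i|y_i|^n\leq1$ is boundedly irreducible.
\end{thm}

So every upper bound for $C_n$ that is obtained by inscribing a bounded star body in $K$ is strictly larger than $C_n$. Theorem \ref{max} is a case of a statement about the bodies that govern the approximation of matrices. Say that a norm is of \emph{polynomial type} if it is the maximum of finitely many seminorms, each having a positive integer power that is a polynomial. Polyhedral norms and Euclidean norms are examples.

\begin{thm}\label{matrices}
Let $1\leq m<n$, and give $\R^m$ and $\R^n$ norms of polynomial type. If $n=2m$, assume that the norm on $\R^n$ is polyhedral. Then the body $\|x\|^m\|y\|^n\leq1$ in $\R^m\times\R^n$ has a singular critical lattice and is boundedly irreducible.
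\end{thm}

For the body \eqref{body} we can allow much more general norms. By Theorem \ref{classical} some hypothesis is needed when $n=2$, and it turns out that ellipses are the only obstacle there.

\begin{thm}\label{main}
Assume that one of the following holds:
\begin{enumerate}
\item $n=2$, and the unit circle of the norm contains no arc of an ellipse centred at the origin;
\item $n\geq3$, and the norm is semialgebraic, or real analytic away from the origin, or an $\ell^p$ norm with $1\leq p\leq\infty$.
\end{enumerate}
Then $K$ has a singular critical lattice and is boundedly irreducible.
\end{thm}

Together with Theorem \ref{classical}, this settles the problem for all $\ell^p$ norms.

\begin{corollary}\label{lp}
For the $\ell^p$ norm on $\R^n$, $1\leq p\leq\infty$, the body $K$ is boundedly reducible if and only if $n=1$ or $n=p=2$.
\end{corollary}

There is a consequence for individual vectors. Borel \cite{Borel} proved that one of any three consecutive convergents of an irrational number satisfies Hurwitz's inequality $q\langle q\xi\rangle<1/\sqrt5$. For $\xi\in\R^n\setminus\Q^n$, the denominators of the convergents are replaced by the \emph{best approximations} $q_1<q_2<\cdots$, the positive integers $q$ at which $\langle q\xi\rangle$ is smaller than at all earlier ones. No number can take the place of three.

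\begin{thm}\label{borel}
Let the norm be as in Theorem \ref{main}. For almost every $\xi\in\R^n$ and every $k\geq1$, there are infinitely many $j$ such that
$$q_i\langle q_i\xi\rangle^n>C\qquad\text{for all } j\leq i<j+k.$$
\end{thm}

The proofs use the diagonal flow that preserves $K$. If all critical lattices met the boundary, Baire's theorem would produce a lattice point that stays on the boundary throughout an open piece of a minimal set of the flow. The returns of the flow to this piece are integer matrices, and the contact forces multiplicative relations among their eigenvalues. Under our hypotheses these relations are incompatible with Galois conjugation.

The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{general} reduces the problem to the exclusion of persistent contacts.
\item Section \ref{prelim} collects the facts on recurrences and algebraic units that we need.
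\item Section \ref{polynomial} treats norms of polynomial type and proves Theorems \ref{max} and \ref{matrices}.
\item Section \ref{structure} shows, for an arbitrary norm, that a persistent contact with the body \eqref{body} can only occur on a lattice coming from a number field.
\item Section \ref{spheres} deduces Theorem \ref{main} and Corollary \ref{lp}.
\item Section \ref{best} proves Theorem \ref{borel}.
\end{itemize}

\section{Critical lattices and the diagonal flow}\label{general}
Let $m,n\geq1$ and $d=m+n$, and fix norms on $\R^m$ and $\R^n$. For $w=(x,y)\in\R^m\times\R^n$ put
$$F(w)=\|x\|^m\|y\|^n,\qquad g_t(x,y)=(e^{t/m}x,\ e^{-t/n}y).$$
Let $K=\{F\leq1\}$, which is the body \eqref{body} when $m=1$. The group $A=\{g_t\}$ lies in $G=\SL_d(\R)$ and preserves $F$. A lattice is admissible exactly when $F\geq1$ at all its non-zero points.

The product of the absolute values of the $d$ coordinates is at most a constant times $F$. Hence a suitable multiple of the ring of integers of a totally real field of degree $d$ is admissible, and $\Delta(K)<\infty$. The group $G$ acts transitively on the lattices of covolume $\Delta(K)$, and $\Lambda_j\to\Lambda$ means that $\Lambda_j=h_j\Lambda$ with $h_j\to1$ in $G$. By Mahler's compactness theorem \cite{MahlerI}, the critical lattices form a non-empty compact set. This set is $A$-invariant.

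\emph{Throughout the paper, $\M$ is a minimal non-empty closed $A$-invariant set of critical lattices.} Such a set exists by Zorn's lemma. The forward and backward limit sets of any point of $\M$ are equal to $\M$. Thus for all $\Lambda,\Lambda_1\in\M$ and either choice of sign we can write
\begin{equation}\label{recurrence}
g_{t_j}\Lambda_1=h_j\Lambda,\qquad t_j\to\pm\infty,\quad h_j\to1.
\end{equation}
For $\Lambda\in\M$ we consider the closed subset
$$\M_\Lambda=\{h\in G:\ h\Lambda\in\M\}$$
of $G$. Note that $\M_{h\Lambda}=\M_\Lambda h^{-1}$ for $h\in\M_\Lambda$.

\begin{defn}
A point $w$ of a lattice $\Lambda\in\M$ is a \emph{persistent contact} if $F(hw)=1$ for all $h$ in some neighbourhood of $1$ in $\M_\Lambda$.
\end{defn}

\begin{prop}\label{baire}
If no lattice of $\M$ has a persistent contact, then $\M$ contains a singular critical lattice, and $K$ is boundedly irreducible.
\end{prop}
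\begin{proof}
Fix $\Lambda\in\M$. For each non-zero $w\in\Lambda$, the set
$$\{h\in\M_\Lambda:\ F(hw)=1\}$$
is closed. If $h_0$ were an interior point of it relative to $\M_\Lambda$, then $h_0w$ would be a persistent contact of $h_0\Lambda$. So these countably many sets are nowhere dense, and by Baire's theorem some $h\in\M_\Lambda$ lies in none of them. The critical lattice $h\Lambda$ is singular.

Let $S\subset K$ be a bounded star body. The closed set $h\Lambda\setminus\{0\}$ misses the compact set $S$. Therefore $(1-\epsilon)h\Lambda$ is admissible for $S$ when $\epsilon>0$ is small, and $\Delta(S)<\Delta(K)$.
\end{proof}

Close returns of an orbit give integer matrices. This device is standard in homogeneous dynamics; see for instance \cite{EKL}.

\begin{defn}
A \emph{return sequence} for $\Lambda\in\M$ is a sequence $\gamma_j=h_j^{-1}g_{t_j}$, where $g_{t_j}\Lambda=h_j\Lambda$, $t_j\to+\infty$ and $h_j\to1$.
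\end{defn}

Return sequences exist by \eqref{recurrence}. Since $\gamma_j\Lambda=\Lambda$, the matrix of $\gamma_j$ in a basis of $\Lambda$ lies in $\SL_d(\Z)$.

\begin{lemma}\label{sizes}
In a return sequence, $m$ eigenvalues of $\gamma_j$ are of the form $(1+o(1))e^{t_j/m}$, and the other $n$ are of the form $(1+o(1))e^{-t_j/n}$.
\end{lemma}
\begin{proof}
We have $e^{-t_j/m}\gamma_j\to\operatorname{diag}(I_m,0)$ and $e^{-t_j/n}\gamma_j^{-1}\to\operatorname{diag}(0,I_n)$, and eigenvalues depend continuously on the matrix.
\end{proof}

\section{Preliminaries on recurrences and algebraic units}\label{prelim}
Let $\delta\in\GL_d(\R)$, and assume that its eigenvalues generate a torsion-free subgroup $\Theta$ of $\CC^\times$. Let $\mathcal R$ be the ring of sequences
$$k\longmapsto\sum_{\theta\in\Theta}P_\theta(k)\theta^k\qquad(k\in\Z),$$
where the $P_\theta$ are complex polynomials, almost all zero. The entries of $\delta^k$ belong to $\mathcal R$, and only eigenvalues $\theta$ of $\delta$ occur in them. The following facts are well known.

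\begin{lemma}\label{units}
\leavevmode
\begin{enumerate}
\item The units of $\mathcal R$ are the sequences $c\theta^k$ with $c\neq0$ and $\theta\in\Theta$.
\item Let $p$ be a seminorm on $\R^d$ and $w\in\R^d$. If $p(\delta^kw)=cr^k$ for all $k\geq0$, with $c,r>0$, then $r$ is the modulus of an eigenvalue of $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequences $k^a\theta^k$ are linearly independent and $\Theta$ is free abelian of finite rank. So $\mathcal R$ is a ring of Laurent polynomials over $\CC[k]$, which gives (1).

For (2), consider the series $\sum_{k\geq0}z^k\delta^kw$ in the space $\R^d/\ker p$, on which $p$ is a norm. Its radius of convergence is $1/r$. It represents a rational function whose poles are among the inverses of the eigenvalues of $\delta$, and one of these poles must have modulus $1/r$.
\end{proof}

The multiplicative statement in the next lemma is due to Mignotte \cite{Mignotte}. We include the short proof.

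\begin{lemma}\label{pisot}
Suppose that a matrix in $\SL_{n+1}(\Z)$ has eigenvalues $\theta_0,\dots,\theta_n$ with $|\theta_i|<1$ for $i\geq1$. Then its characteristic polynomial is irreducible over $\Q$. Moreover, a relation $\prod_i\theta_i^{b_i}=1$ with $b_i\in\Z$ implies $b_0=\dots=b_n$.
\end{lemma}
\begin{proof}
The roots of a non-constant monic integer factor have product $\pm1$, so they include $\theta_0$. This proves irreducibility.

Let $b_l$ be the least exponent. Then $\prod_{i\neq l}\theta_i^{b_i-b_l}=1$. Apply an automorphism of $\overline{\Q}$ that sends $\theta_l$ to $\theta_0$. It sends every other $\theta_i$ into the open unit disc. Since the exponents $b_i-b_l$ are non-negative, they all vanish.
\end{proof}

Dubickas and Smyth \cite{DS} classified the algebraic numbers of norm $\pm1$ whose conjugates lie on two circles about the origin. The last lemma is an approximate form of the restriction on the numbers of conjugates that appears in their classification.

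\begin{lemma}\label{circles}
Let $m<n$, and let $\gamma_j$ be a return sequence. If $j$ is large and two eigenvalues $\lambda,\mu$ of $\gamma_j$ satisfy
$$|\lambda|^m|\mu|^n=1,$$
then $n=2m$, and $\mu/\bar\mu$ is not a root of unity.
\end{lemma}
\begin{proof}
As $\mu$ is a non-zero algebraic integer, some automorphism $\sigma$ of $\overline\Q$ has $|\sigma(\mu)|\geq1$. Apply $\sigma$ to the relation $(\lambda\bar\lambda)^m(\mu\bar\mu)^n=1$. The four numbers $\sigma(\lambda),\sigma(\bar\lambda),\sigma(\mu),\sigma(\bar\mu)$ are eigenvalues of $\gamma_j$. By Lemma \ref{sizes}, the logarithms of their moduli are, up to $o(1)$,
$$at_j,\quad a't_j,\quad t_j/m,\quad bt_j,\qquad\text{where }a,a',b\in\{1/m,-1/n\}.$$
There are finitely many choices for $(a,a',b)$, so for large $j$ we have exactly
$$m(a+a')+n\left(\frac1m+b\right)=0.$$
Since $m<n$, the second term is positive, and the first can be negative only if $a=a'=-1/n$. Put $\rho=n/m>1$. If $b=1/m$ we obtain $2\rho=2/\rho$, which is false. So $b=-1/n$ and $\rho-1=2/\rho$, which means $\rho=2$. In this case $|\sigma(\mu)|\neq|\sigma(\bar\mu)|$, so $\mu/\bar\mu$ is not a root of unity.
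\end{proof}

\section{The reducibility problem for norms of polynomial type}\label{polynomial}
We first show that a polynomial equation satisfied by a persistent contact is satisfied along the whole orbit of a lattice point under a return matrix. The argument is in the spirit of results saying that sufficiently regular invariant sets of algebraic flows are homogeneous, such as those of Zeghib \cite{Zeghib}. It uses none of them, and assumes no regularity of $\M$.

\begin{prop}\label{zariski}
Let $\Phi_1,\dots,\Phi_r$ be $A$-invariant real polynomials on $\R^d$ whose zero sets cover $\{F=1\}$. Suppose that some lattice of $\M$ has a persistent contact. Then there are $\Lambda\in\M$, $w\in\Lambda$, an index $i$ and a return sequence $\gamma_j$ for $\Lambda$ such that
$$\Phi_i(\gamma_j^kw)=0\qquad\text{for all $j$ and all }k\in\Z.$$
\end{prop}
\begin{proof}
Let $w$ be a persistent contact of $\Lambda$. A neighbourhood of $1$ in $\M_\Lambda$ is covered by the finitely many closed sets $\{h:\Phi_i(hw)=0\}$. So for some $i$ the function $h\mapsto\Phi_i(hw)$ vanishes on a non-empty open subset of $\M_\Lambda$.

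Real algebraic sets satisfy the descending chain condition. Among the non-empty open subsets of $\M_\Lambda$ on which this function vanishes, we can therefore choose one, $\UU$, whose Zariski closure $\mathcal Z$ in the space of real $d\times d$ matrices is minimal. Then every non-empty open subset of $\UU$ has Zariski closure $\mathcal Z$, and $\Phi_i(bw)=0$ for all $b\in\mathcal Z$. Picking $h_0\in\UU$ and replacing $\Lambda,w,\UU,\mathcal Z$ by $h_0\Lambda,\ h_0w,\ \UU h_0^{-1},\ \mathcal Zh_0^{-1}$, we may assume that $1\in\UU$.

Take a return sequence $\gamma_j=h_j^{-1}g_{t_j}$ for $\Lambda$. After discarding finitely many terms, all $h_j$ lie in $\UU$. Fix $j$ and consider the invertible linear map on matrices
$$\psi(b)=g_{t_j}\,b\,\gamma_j^{-1}.$$
Since $\psi(b)\Lambda=g_{t_j}b\Lambda$, it restricts to a homeomorphism of $\M_\Lambda$. Also $\psi(1)=h_j$. Hence $\UU'=\UU\cap\psi^{-1}(\UU)$ and $\psi(\UU')$ are non-empty open subsets of $\UU$. Both have Zariski closure $\mathcal Z$, so $\psi(\mathcal Z)=\mathcal Z$.

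It follows that $\psi^{-k}(1)=g_{-kt_j}\gamma_j^k$ lies in $\mathcal Z$ for every $k\in\Z$. By the invariance of $\Phi_i$,
$$\Phi_i(\gamma_j^kw)=\Phi_i(g_{-kt_j}\gamma_j^kw)=0.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrices}]
Write $\|x\|=\max_ap_a(x)$ and $\|y\|=\max_bq_b(y)$ as in the definition of polynomial type. If the second norm is polyhedral, take the $q_b$ to be absolute values of linear forms. Choose an even $e$ such that all $p_a^e$ and $q_b^e$ are polynomials. The polynomials
$$p_a(x)^{em}q_b(y)^{en}-1$$
are $A$-invariant, and their zero sets cover $\{F=1\}$.

By Proposition \ref{baire} it is enough to exclude persistent contacts, so suppose there is one. Proposition \ref{zariski} gives seminorms $p,q$ from our lists, a vector $w$ and a matrix $\gamma=\gamma_j$, with $j$ as large as Lemma \ref{circles} requires. Choose $N\geq1$ such that the eigenvalues of $\delta=\gamma^N$ generate a torsion-free group, and write $\delta^kw=(x_k,y_k)$. Then
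$$\bigl(p(x_k)^e\bigr)^m\bigl(q(y_k)^e\bigr)^n=1\qquad(k\in\Z).$$
The sequences $p(x_k)^e$ and $q(y_k)^e$ belong to $\mathcal R$, and by this identity they are units. By Lemma \ref{units}(1),
$$p(x_k)=c_1r_1^k,\qquad q(y_k)=c_2r_2^k,$$
with $c_1,c_2,r_1,r_2>0$ and $r_1^mr_2^n=1$. By Lemma \ref{units}(2), $r_1=|\lambda|^N$ and $r_2=|\mu|^N$ for some eigenvalues $\lambda,\mu$ of $\gamma$. Lemma \ref{circles} now gives $n=2m$.

By hypothesis, then, $q=|\beta|$ for a linear form $\beta$. The sequence $\beta(y_k)$ lies in $\mathcal R$ and has a power that is a unit, so it equals $c\theta^k$ with $c\neq0$. Here $\theta$ is an eigenvalue of $\delta$, and it is real because the sequence is real. We may therefore choose the eigenvalue $\mu$ above so that $\mu^N=\theta$. But then $(\mu/\bar\mu)^N=1$, contrary to Lemma \ref{circles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Apply Theorem \ref{matrices} with $m=1$. Since $F$ is homogeneous of degree $n+1$, a singular critical lattice rescaled to covolume $1$ satisfies $F>1/\Delta(K)=C_n$ at all its non-zero points. A positively oriented basis of it gives the forms.
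\end{proof}

\section{The structure of persistent contacts}\label{structure}
From now on $m=1$, so that $F(x,y)=|x|\,\|y\|^n$. In this section the norm on $\R^n$ is arbitrary. For a linear form $B$ on $\R^n$ and a vector $\xi\in\R^n$, put
$$u^+(B)(x,y)=(x+By,\ y),\qquad u^-(\xi)(x,y)=(x,\ y+x\xi).$$
With $\kappa=1+1/n$ we have
\begin{equation}\label{conj}
g_tu^+(B)g_{-t}=u^+(e^{\kappa t}B),\qquad g_tu^-(\xi)g_{-t}=u^-(e^{-\kappa t}\xi).
\end{equation}
The maps $u^+(B)$ do not move $y$. This is why the shape of the norm plays no part in the next lemma.

\begin{lemma}\label{nopairs}
Suppose that some lattice of $\M$ has a persistent contact. If $\Lambda_1$ and $u^+(B)\Lambda_1$ both lie in $\M$, then $B=0$.
\end{lemma}
\begin{proof}
Let $w=(x,y)$ be a persistent contact of $\Lambda$. By \eqref{recurrence} there are $t_j\to+\infty$ and $h_j\to1$ with $g_{-t_j}\Lambda_1=h_j\Lambda$. By \eqref{conj}, the elements $u^+(e^{-\kappa t_j}B)h_j$ also lie in $\M_\Lambda$ and tend to $1$. Write $h_jw=(x_j,y_j)$. For large $j$, persistence gives
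$$|x_j|\,\|y_j\|^n=1=|x_j+e^{-\kappa t_j}By_j|\,\|y_j\|^n.$$
Since $x_j\to x\neq0$ and $e^{-\kappa t_j}By_j\to0$, we conclude that $By_j=0$ for all $j\geq j_0$.

The vectors $w_j=g_{t_j}h_jw$ belong to $\Lambda_1$. Let $W$ be the real span of those with $j\geq j_0$, so that $\Lambda_1\cap W$ is a lattice in $W$. As $e^{-t_j}w_j\to(x,0)$, the space $W$ contains the $x$-axis. Thus $W=\R\times W'$ with $W'\subset\ker B$.

Suppose $B\neq0$, so that $l=\dim W'<n$. The map $g_t$ preserves $W$ and has determinant $e^{t(1-l/n)}$ on it. Hence the covolume of $g_t\Lambda_1\cap W$ in $W$ tends to $0$ as $t\to-\infty$. By Minkowski's theorem the lattices $g_t\Lambda_1$ then contain arbitrarily short non-zero vectors, which is impossible because they are admissible.
\end{proof}

We pass from such pairs to arbitrary close pairs by letting the flow separate them. This is the usual way of producing asymptotic orbits in expansive systems \cite{GH}.

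\begin{lemma}\label{triangular}
Suppose that some lattice of $\M$ has a persistent contact, and let $\Lambda\in\M$. Then every $h\in\M_\Lambda$ close enough to $1$ preserves the hyperplane $\{x=0\}$.
\end{lemma}
\begin{proof}
Let $h_j\to1$ in $\M_\Lambda$. A row operation gives $h_j=u^+(B_j)b_j$, where $b_j$ preserves $\{x=0\}$, $b_j\to1$ and $B_j\to0$. Suppose that $B_j\neq0$ for all $j$. Choose $s_j\to+\infty$ so that $e^{\kappa s_j}B_j$ has norm $1$. The matrices $b_j$ are block lower triangular, so $g_{s_j}b_jg_{-s_j}\to1$.

Along a subsequence, $e^{\kappa s_j}B_j\to B\neq0$ and $g_{s_j}\Lambda\to\Lambda_1\in\M$. Then
$$g_{s_j}h_j\Lambda=u^+(e^{\kappa s_j}B_j)\,(g_{s_j}b_jg_{-s_j})\,g_{s_j}\Lambda\longrightarrow u^+(B)\Lambda_1.$$
So $u^+(B)\Lambda_1\in\M$, contrary to Lemma \ref{nopairs}.
\end{proof}

\begin{thm}\label{structural}
Let $w=(x,y)$ be a persistent contact of $\Lambda\in\M$. Then $\Q\Lambda$ is a one-dimensional vector space over a number field of degree $n+1$, which acts by block diagonal matrices. Moreover, there are independent complex linear forms $\ell_1,\dots,\ell_n$ on $\R^n$, permuted by complex conjugation, and a connected Lie group $T_0\subset\SL_n(\R)$ with characters $\chi_i$ satisfying $\ell_i\circ\tau=\chi_i(\tau)\ell_i$, such that:
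\begin{enumerate}
\item $\ell_i(y)\neq0$ for all $i$;
\item $\|\tau y\|=\|y\|$ for all $\tau$ in a neighbourhood of $1$ in $T_0$;
\item if $\prod_i\chi_i^{a_i}=1$ on $T_0$, with $a_i\in\Z$, then $a_1=\dots=a_n$.
\end{enumerate}
\end{thm}
\begin{proof}
Take a return sequence for $\Lambda$ and a large $j$. By Lemma \ref{triangular}, $\gamma_j=h_j^{-1}g_{t_j}$ preserves $\{x=0\}$. Its $n$ eigenvalues on this hyperplane have modulus less than $1$. The remaining eigenvalue is larger than $1$, and has an eigenvector of the form $(1,-\xi)$. Put
$$u=u^-(\xi),\qquad \Lambda'=u\Lambda,\qquad \gamma=u\gamma_ju^{-1}.$$
Then $\gamma$ is block diagonal and $\gamma\Lambda'=\Lambda'$. By Lemma \ref{pisot}, $\Q[\gamma]$ is a field of degree $n+1$. The eigenvalues of $\gamma$ are therefore distinct, and $\R[\gamma]$ is the algebra of all real matrices commuting with $\gamma$. In particular it contains $A$.

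Let $H$ be the identity component of the abelian group $G\cap\R[\gamma]$, and let $\Gamma$ be the stabilizer of $\Lambda'$ in $H$. The discrete group $\Gamma$ contains all units of the order $\Z[\gamma]$ that lie in $H$. By Dirichlet's unit theorem, $H/\Gamma$ is a compact torus. The closure of the image of $A$ is a subtorus. Let $T\subset H$ be the identity component of its preimage. Then $A\subset T$, and the forward limit set of $\Lambda'$ is $T\Lambda'$.

By \eqref{conj}, $g_tug_{-t}\to1$ as $t\to+\infty$. So $\Lambda'$ and $\Lambda$ have the same forward limit set, and
$$\M=T\Lambda'=T\Lambda.$$
Since $T$ commutes with $\gamma$, we also get $\gamma\Lambda=\Lambda$. This proves the first assertion.

The elements of $T$ are block diagonal with positive first entry. So $T=A\times T_0$, where $T_0$ consists of those with first entry $1$. The group $T_0$ is connected, and we regard it as a subgroup of $\SL_n(\R)$. Let $\ell_1,\dots,\ell_n$ be eigenforms of the lower block of $\gamma$, scaled so that conjugation permutes them. They are eigenforms of $T_0$ as well.

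The vectors $\gamma^kw$ span $\R^{n+1}$, because the characteristic polynomial of $\gamma$ is irreducible. If $\ell_i(y)$ were zero, the form $\ell_i$ would vanish on the second components of all of them. This gives (1). Property (2) follows from persistence, since $T\subset\M_\Lambda$.

For (3), note that $g_t$ returns arbitrarily close to the identity of the compact group $T/(T\cap\Gamma)$ for arbitrarily large $t$. So $\Gamma$ contains an element $g_t\tau$ with $t$ large and $\tau\in T_0$ close to $1$. Its eigenvalues are
$$\theta_0=e^t,\qquad\theta_i=e^{-t/n}\chi_i(\tau)\quad(1\leq i\leq n),$$
and $|\theta_i|<1$ for $i\geq1$. A relation $\prod_i\chi_i^{a_i}=1$ gives
$$\theta_0^{a_1+\dots+a_n}\prod_{i=1}^n\theta_i^{na_i}=1.$$
By Lemma \ref{pisot} the $a_i$ are all equal.
\end{proof}

\section{Torus orbits on the unit sphere}\label{spheres}
It remains to see which spheres can carry an orbit as in Theorem \ref{structural}. Convexity enters through the following observation.

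\begin{lemma}\label{convex}
Let $a>0>b$, and let $y',y''\in\R^n$ with $y'+y''\neq0$. Then the function $s\mapsto\|e^{as}y'+e^{bs}y''\|$ does not have a local maximum at $s=0$. In particular, it is not constant near $0$.
\end{lemma}
\begin{proof}
Choose a linear form $\beta\leq\|\cdot\|$ with $\beta(y'+y'')=\|y'+y''\|$, and put $f(s)=\beta(e^{as}y'+e^{bs}y'')$. A local maximum of the norm at $0$ would be a local maximum of $f$, so that $f'(0)=0$. But $f''=(a+b)f'-abf$, whence $f''(0)=-abf(0)>0$.
\end{proof}

The $\ell^p$ norms with $p$ rational or infinite are semialgebraic. For the others we use monodromy.

\begin{lemma}\label{monodromy}
Let $p>0$ be irrational, $Y$ a real $n\times n$ matrix and $y\in\R^n$. If $\|e^{sY}y\|_p$ is constant on an interval, then $Yy=0$.
\end{lemma}
\begin{proof}
The coordinates $f_i$ of $e^{sY}y$ are entire functions of exponential type. Discard those that vanish identically. After shrinking the interval $I$ and changing signs, we have $f_i>0$ and $\sum_if_i^p=c$ on $I$.

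Suppose that some $f_i$ vanishes at $s_0\in\CC$, and let $k_i\geq0$ be the order of each $f_i$ at $s_0$. Continue the functions $f_i^p$ from $I$ to a point near $s_0$, along a path that avoids all zeros. Going $r$ times around $s_0$ turns our identity into
$$\sum_i\zeta^{k_ir}f_i^p=c,\qquad\zeta=\exp(2\pi\sqrt{-1}\,p).$$
This holds for every $r\geq0$, and the powers of $\zeta$ are distinct. By the Vandermonde determinant, $\sum_{k_i=k}f_i^p=0$ for each $k\geq1$. At least one of these sums is non-empty. Continuing it back to $I$ gives a vanishing sum of positive numbers, which is absurd.

So the $f_i$ have no zeros, and $f_i(s)=c_ie^{a_is}$ with $c_i>0$ and $a_i$ real. Differentiating $\sum_ic_i^pe^{pa_is}=c$ twice shows that all $a_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{baire} it suffices to exclude persistent contacts. Suppose there is one, and use the notation of Theorem \ref{structural}. Since $n\geq2$, property (3) shows that $T_0$ is non-trivial.

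\medskip\noindent\textbf{Case I: $n=2$.}
If $\ell_1,\ell_2$ are real, then $T_0$ is the group $\{\operatorname{diag}(e^s,e^{-s})\}$ in these coordinates, and (2) contradicts Lemma \ref{convex}. Otherwise $\ell_2=\bar\ell_1$, and $T_0$ is the rotation group of the positive definite form $|\ell_1|^2$. Then (2) says that the unit circle contains an arc of an ellipse centred at the origin, which we have excluded.

\medskip\noindent\textbf{Case II: $n\geq3$ and the norm is semialgebraic.}
Consider the real form $N=\ell_1\cdots\ell_n$. By (1), $N(y)\neq0$, so
$$V=\{v\in\R^n:\ N(v)=N(y)\}$$
is a smooth hypersurface. An algebraic subgroup of $(\CC^\times)^n$ is cut out by the characters that are trivial on it. So by (3), the image of $T_0$ under $(\chi_1,\dots,\chi_n)$ is Zariski dense in $\{z_1\cdots z_n=1\}$. The same is true of any neighbourhood of $1$ in $T_0$, by analytic continuation on the connected group $T_0$. By (1) and (2), the semialgebraic set
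$$S=\{v\in V:\ \|v\|=\|y\|\}$$
is therefore Zariski dense in the complex hypersurface $N=N(y)$. A semialgebraic set has the same dimension as its Zariski closure \cite[Section 2.8]{BCR}. Thus $\dim S=n-1$, and $S$ contains a neighbourhood in $V$ of some point $v$.

Since $n\geq3$, we can split $\{\ell_1,\dots,\ell_n\}$ into two non-empty sets $I$ and $J$, each stable under conjugation. Write $v=v'+v''$ with $v',v''$ real, where the forms of $J$ vanish at $v'$ and those of $I$ vanish at $v''$. The curve
$$s\longmapsto e^{|J|s}v'+e^{-|I|s}v''$$
lies in $V$, hence in $S$ for small $s$. This contradicts Lemma \ref{convex}.

\medskip\noindent\textbf{Case III: $n\geq3$ and the norm is real analytic away from $0$.}
The identity in (2) extends to all of $T_0$, so $T_0y$ is bounded. By (1) the character $\chi_1$ is bounded, and therefore $\chi_1\bar\chi_1=1$. Now $\bar\chi_1$ is one of the $\chi_i$, so this is a non-trivial relation involving at most two of the $n\geq3$ indices. It contradicts (3).

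\medskip\noindent\textbf{Case IV: the norm is $\ell^p$ with $p$ irrational.}
Let $Y\neq0$ be in the Lie algebra of $T_0$. By (2) and Lemma \ref{monodromy}, $Yy=0$. But $Y$ is diagonal in the coordinates $\ell_i$, and none of them vanishes at $y$. So $Y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lp}]
By Theorems \ref{classical} and \ref{main}, we need only check that for $p\neq2$ the $\ell^p$ circle contains no arc of a centred ellipse. This is clear for $p=1$ and $p=\infty$. For $1<p<\infty$, such an arc would give an identity $(1+s^p)^{2/p}=a+bs+cs^2$ on an interval of positive numbers, hence for all $s>0$. As $s\to0$ the left side is $1+(2/p+o(1))s^p$, which forces $p=2$.
\end{proof}

For $n\geq3$ we have not treated all norms. The argument of Case II needs no regularity of the norm when $\dim T_0=n-1$. We expect this equality always to hold, but it is a statement about the independence of logarithms of units which we cannot prove.

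\medskip\noindent\textbf{Question:} \emph{Does $K$ have a singular critical lattice for every norm on $\R^n$ when $n\geq3$?}

\section{Runs of consecutive best approximations}\label{best}
We use the correspondence of Dani \cite{Dani} between a vector $\xi\in\R^n$ and the orbit of the unimodular lattice
$$\Lambda_\xi=u^-(\xi)\Z^{n+1}=\{(q,\ q\xi-p):\ q\in\Z,\ p\in\Z^n\}.$$
The following lemma is standard.

\begin{lemma}\label{dense}
For almost every $\xi$, every unimodular lattice is a limit point of $g_{-t}\Lambda_\xi$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
The flow is ergodic on the space of unimodular lattices \cite{Moore}, so almost every lattice has this property. By \eqref{conj}, the property is invariant under the group $P$ of block upper triangular matrices in $G$. The map $(b,\xi)\mapsto bu^-(\xi)$ is a diffeomorphism of $P\times\R^n$ onto an open subset of $G$, and Fubini's theorem gives the claim.
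\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
By Dirichlet's theorem there is a constant $c\geq C$, depending only on the norm, such that for every real $Q\geq1$ some integer $1\leq q\leq Q$ has $\langle q\xi\rangle^n\leq c/Q$. Letting $Q$ increase to $q_{i+1}$, we obtain
\begin{equation}\label{dirichlet}
q_{i+1}\langle q_i\xi\rangle^n\leq c.
\end{equation}
Put $R=\max\{c^{1/n},(c/C)^k\}$. Let $\Omega$ be the set of unimodular lattices with no non-zero point in the compact set
$$\{(x,y):\ F(x,y)\leq C,\ \ |x|\leq R,\ \ \|y\|\leq R\}.$$
The set $\Omega$ is open. It is non-empty by Theorem \ref{main}, since it contains a singular critical lattice rescaled to covolume $1$. So for $\xi\notin\Q^n$ as in Lemma \ref{dense}, there are arbitrarily large $t$ with $g_{-t}\Lambda_\xi\in\Omega$.

Fix such a $t>0$, and define $j$ by $q_j\leq e^t<q_{j+1}$. Suppose that $i\geq j$ and $q_i\leq Re^t$. The lattice $g_{-t}\Lambda_\xi$ contains a point $(x,y)$ with
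$$x=e^{-t}q_i\leq R,\qquad \|y\|^n=e^t\langle q_i\xi\rangle^n\leq\frac{ce^t}{q_{i+1}}\leq R^n.$$
By the definition of $\Omega$, we have $q_i\langle q_i\xi\rangle^n=F(x,y)>C$. Comparing this with \eqref{dirichlet} gives $q_{i+1}<(c/C)q_i$.

By induction, $q_{j+l}\leq(c/C)^le^t\leq Re^t$ for $0\leq l<k$, and all these best approximations satisfy the required inequality. Finally, $j\to\infty$ as $t\to\infty$.
\end{proof}

\end{document}
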